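\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\trie}{\mathcal{T}}
\newcommand{\Root}{\mathbf{r}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\MPal}{\mathsf{MPal}}
\newcommand{\DPal}{\mathsf{DPal}}
\newcommand{\eertree}{\mathsf{eertree}}
\newcommand{\lps}{\mathsf{lps}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\quick}{\mathsf{quick}}
\newcommand{\nil}{\mathit{nil}}

\begin{document}

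\title{Computing palindromes on a trie in optimal time:\\ general alphabets and real-time updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mieno, Funakoshi and Inenaga [ISAAC 2022] computed the maximal and the distinct palindromes of a static trie with $n$ edges in $O(n)$ time over polynomial integer alphabets, and asked whether linear time is possible over general ordered alphabets. We answer this question with matching deterministic upper and lower bounds. Let $\mu$ be the smaller of the height and the maximum out-degree of the trie. Computing all maximal palindromes takes $\Theta(n\log\log\mu)$ time over general ordered alphabets and $\Theta(n\log\mu)$ time over general unordered alphabets. It takes $O(n)$ time if the out-going edges of each node are given in sorted order, or if the characters are arbitrary word-size integers. For distinct palindromes the answer is negative even on a path.

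We also make the linear-time result real-time. Over polynomial integer alphabets, we maintain the maximal palindromes under leaf insertions and deletions in $O(1)$ worst-case time per update and linear space. The previous bound, by Shibata et al.\ (2026), is $O(\min\{\sigma,\log h\})$ for alphabet size $\sigma$ and height $h$. A constant number of dictionary operations per update then suffices to maintain the distinct palindromes and the eertree.
\end{abstract}

\section{Introduction}

A \emph{palindrome} is a string equal to its reversal. An occurrence of a palindrome is \emph{maximal} if it cannot be extended by one character on both sides. The maximal palindromes of a string describe all of its palindromic occurrences, and Manacher's algorithm~\cite{Manacher} finds them online in linear time using only equality tests. A string of length $m$ also has at most $m+1$ \emph{distinct} palindromes~\cite{DJP}. These can be found in linear time over linearly sortable alphabets~\cite{GPR}, and are represented by the \emph{eertree} of Rubinchik and Shur~\cite{RS}.

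We study both problems on a \emph{trie} $\trie$ with $n$ edges, height $h$, maximum out-degree $\Delta$, and $\sigma\ge\Delta$ distinct characters. Funakoshi et al.~\cite{FNIBT} showed that $\trie$ has $O(n)$ palindromes of either kind, and computed the maximal ones in $O(n\log h)$ time over general alphabets. Mieno, Funakoshi and Inenaga~\cite{MFI} solved both problems in $O(n)$ time over integer alphabets of size $n^{O(1)}$. Their algorithm builds the suffix tree of the trie, so it is offline and needs $O(n\log\sigma)$ time over a general ordered alphabet. They left open whether $O(n)$ time is possible there.

Shibata et al.~\cite{Shibata} recently considered tries under leaf insertions and deletions. They report $O(\min\{\sigma,\log h\})$ time per update for maximal palindromes, even over unordered alphabets. They also give several algorithms for the eertree. Besides dictionary operations, these spend $O(\min\{\sigma,\log h\})$ time, or $O(\log\min\{\sigma,\log h\})$ time and space, or a colored predecessor query on each update.

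In this paper, we determine the complexity of both problems over general alphabets and give a constant-time dynamic algorithm. Table~\ref{tab} lists the results for maximal palindromes. The open question of~\cite{MFI} turns out to depend on how the trie is given. If the out-going edges of each node are sorted, linear time suffices. If they are not, the worst case is $\Theta(n\log\log n)$. On tries of bounded degree we obtain linear time with equality tests alone, which contains Manacher's bound as the case $\Delta=1$. For distinct palindromes, a simple argument shows that the $O(n\log\sigma)$ bound of~\cite{MFI} is optimal. With hashing, we maintain them and the eertree in $O(1)$ time per update with high probability.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Setting & Alphabet & Previous~\cite{FNIBT,MFI,Shibata} & This paper\\
\midrule
Whole trie & unordered & $O(n\min\{\sigma,\log h\})$ & $\Theta(n\log\mu)$\\
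 & ordered & $O(n\min\{\log\sigma,\log h\})$ & $\Theta(n\log\log\mu)$\\
 & ordered, edges sorted & $O(n\min\{\log\sigma,\log h\})$ & $\Theta(n)$\\
 & word-size integers & $O(n)$ plus sorting & $\Theta(n)$\\
\midrule
One update & ordered & $O(\min\{\sigma,\log h\})$ & $O(\log\min\{\sigma,\log h\})$\\
 & polynomial integers & $O(\min\{\sigma,\log h\})$ & $O(1)$\\
\bottomrule
\end{tabular}
\caption{Deterministic worst-case time for maximal palindromes, where $\mu=\max\{4,\min\{\Delta,h\}\}$. All of our algorithms use linear space.}
\label{tab}
\end{table}

Our starting point is the direct links and quick links of the eertree~\cite{RS}, together with the grouping of suffix palindromes by their preceding character, as used by Nagashita and I~\cite{NI}. We add three ingredients.

First, we prove that only $n/2^{\Omega(k)}$ nodes of a trie have $k$ or more groups. For a single string, a constant \emph{average} number of groups is implicit in~\cite{NI}. The exponential decay is what lets us handle nodes of large degree.

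Second, we compute suffix links without the eertree. This is necessary, since recognizing equal palindromes already costs $\Omega(n\log\sigma)$ comparisons. We combine Manacher's mirror step with the \emph{number} of suffix palindromes, and obtain each link from two level ancestor queries.

Third, we store the direct links of a node in $O(1)$ words. This uses path copying~\cite{DSST} with pointers of $O(\log\log n)$ bits, and blind search~\cite{AFK,FG}.

Our lower bounds are built from Zimin words, which are known extremal examples for suffix palindromes~\cite{FGKK,Itzhaki}.

\section{Preliminaries}

\subsection{Strings and palindromes}

Logarithms are binary, and a time bound is always understood to be at least constant. We write $S[i]$ for the $i$th character of a string $S$. The empty string $\varepsilon$ is a palindrome. An integer $p\ge1$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ for all $1\le i\le|S|-p$. If $p$ and $q$ are periods of $S$ and $p+q\le|S|$, then $\gcd(p,q)$ is a period of $S$~\cite{FineWilf}.

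A suffix of $S$ of length $\ell<|S|$ is \emph{preceded} by $S[|S|-\ell]$. If $Q$ is a proper suffix palindrome of a palindrome $P$, then $Q$ is also a prefix of $P$. Hence $|P|-|Q|$ is a period of $P$, and $Q$ is preceded by $P[|Q|+1]$. The next two lemmas are well known (see, e.g.,~\cite{FGKK,RS}).

\begin{lemma}\label{lem:period}
Let $P$ be a palindrome with period $p$, and let $Q$ be a proper suffix palindrome of $P$ with $|Q|\ge p$. Then $Q$ is preceded by $P[p]$.
\end{lemma}
\begin{proof}
We have $P[|Q|+1]=P[|Q|+1-p]=Q[|Q|+1-p]=Q[p]=P[p]$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\ell_1<\dots<\ell_k<|S|$ be lengths of suffix palindromes of $S$, any two consecutive of which are preceded by different characters. Then $k\le2\log(\ell_k+1)+1$.
\end{lemma}
\begin{proof}
The suffix of length $\ell_{i+2}$ has period $p=\ell_{i+2}-\ell_{i+1}$. If $p\le\ell_i$, then the suffixes of lengths $\ell_i$ and $\ell_{i+1}$ are preceded by the same character by Lemma~\ref{lem:period}. Thus $p>\ell_i$, and $\ell_{i+2}+1\ge2(\ell_i+1)$. By induction, $\ell_k+1\ge2^{(k-1)/2}$.
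\end{proof}

\subsection{Tries and palindromes}

A \emph{trie} $\trie$ is a tree with root $\Root$ whose edges carry characters, such that sibling edges carry different characters. We use $n\ge1$, $h$, $\Delta$ and $\sigma$ as in the introduction, and put $\mu=\max\{4,\min\{\Delta,h\}\}$. For a node $v$, let $\deg(v)$ be its number of children and $\str(v)$ the string read from $\Root$ down to $v$. Every node is its own ancestor.

An \emph{occurrence} of a palindrome is a pair $(v,\ell)$ such that the length-$\ell$ suffix of $\str(v)$ is a palindrome. It \emph{ends} at $v$. Its \emph{center} is the midpoint of its path, which is a node or an edge. If this suffix is preceded by $c$ and $v$ has a child $v'$ with label $c$, then $(v,\ell)$ \emph{extends} to $(v',\ell+2)$. Otherwise it is \emph{maximal}.

An occurrence has at most one extension, so each of the $2n+1$ centers has exactly one maximal palindrome. We denote the set of these by $\MPal(\trie)$. (The count in~\cite{FNIBT,MFI} omits the empty occurrences at the root and the leaves.) The set of palindromes that occur in $\trie$ is $\DPal(\trie)$.

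Let $G(v,c)$ be the set of lengths of the suffix palindromes of $\str(v)$ that are preceded by $c$. The non-empty sets $G(v,c)$ are the \emph{groups} of $v$, and $\kappa(v)$ is their number. By Lemma~\ref{lem:log},
\begin{equation}\label{eq:kappa}
\kappa(v)\le\min\{\sigma,\,2\log h+1\}.
\end{equation}
The following is immediate from the definitions.

\begin{observation}\label{obs:groups}
\leavevmode
\begin{enumerate}
\item[(i)] If $v$ is the child of $u$ with label $c$, then the suffix palindromes of $\str(v)$ have lengths $0$, $1$, and $\ell+2$ for $\ell\in G(u,c)$.
\item[(ii)] The maximal palindromes ending at $u$ are those in the groups $G(u,c)$ for which $u$ has no child with label $c$, together with $\str(u)$ if it is a palindrome.
\end{enumerate}
\end{observation}

\subsection{Model and tools}

We use a word RAM with $w=\Omega(\log n)$ bits per word. Over a \emph{general ordered} alphabet, characters can be accessed only by three-way comparisons. Over a \emph{general unordered} alphabet, they can be accessed only by equality tests. A trie is \emph{edge-sorted} if the children of each node are listed in increasing order of their labels.

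A static set of $k$ word-size integers can be preprocessed in $k^{O(1)}$ time and $O(k)$ space so that a search takes $O(1+\log k/\log w)$ time~\cite{FredmanWillard}.

A \emph{level ancestor} query returns the ancestor of a given node at a given depth. Alstrup and Holm~\cite{AH} support these queries and leaf insertions in $O(1)$ worst-case time and linear space. In particular, any character of $\str(v)$ is available in $O(1)$ time. Deletions can be added by global rebuilding~\cite{Overmars}.

\begin{lemma}\label{lem:la}
For a tree that never has more than $N$ edges, leaf insertions, leaf deletions and level ancestor queries take $O(1)$ worst-case time, with $O(N)$ space and initialization time.
\end{lemma}
\begin{proof}
Keep the present nodes in a doubly linked list in order of insertion. A deleted leaf leaves the list but stays in the structure of~\cite{AH}, where it affects no answer. During each phase of $N$ updates, initialize a fresh structure and walk along the list to insert the present nodes into it, doing $O(1)$ work per update. Once the walk is complete, apply insertions to both structures. Switch to the fresh one when the phase ends. Each structure receives $O(N)$ insertions in its lifetime.
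\end{proof}

\section{Algorithm for computing \texorpdfstring{$\MPal(\trie)$}{MPal(T)}}\label{sec:algo}

\subsection{Overview of the algorithm}

We insert the nodes one at a time, each after its parent. Every node $v$ receives a table with at most one entry per group, from which the group can be listed. By Observation~\ref{obs:groups}, a new child of $u$ with label $c$ needs only the group $G(u,c)$. The groups that no child asks for consist of maximal palindromes.

An insertion will cost one search in the table of the parent, plus $O(1+\kappa(v))$ time. The total time thus depends on how large $\kappa$ can be, especially at nodes with many children. We bound this first.

\subsection{Counting the groups}

Fix an integer $R\ge1$, and call a string \emph{periodic} if it has a period at most $R$. Let $P=(v,\ell)$ be an occurrence of a palindrome, and let $u$ be the ancestor of $v$ at distance $e\le\ell/2$. We write $P|u$ for the occurrence $(u,\ell-2e)$, which has the same center as $P$. The next lemma is a form of the standard fact that a palindrome can outgrow a periodic stretch only if it is centered in that stretch (cf.~\cite{Matsubara}).

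\begin{lemma}\label{lem:break}
Let $u$ be an ancestor of $v$ at distance $e$. There is at most one suffix palindrome $P$ of $\str(v)$ such that $|P|\ge2R+2e$, $P|u$ is periodic, and $P$ is not periodic.
\end{lemma}
\begin{proof}
Let $P$ be such a palindrome. Let $Y$ be the length-$2R$ suffix of $\str(u)$, and let $p$ be the smallest period of $Y$. The string $P|u$ ends with $Y$ and has a period $q\le R$. Since $p+q\le|Y|$, the number $p$ divides $q$, and so $P|u$ has period $p$. Let $J$ be the maximal extension of $Y$ with period $p$ inside $\str(v)$. It depends only on $u$ and $v$.

Let $X$ be the longest central part of $P$ that has period $p$. It contains $Y$ and is shorter than $P$, so $P$ has a central part $cXc$. As $cX$ is the reversal of $Xc$, either both or neither of them have period $p$. If both did, then so would $cXc$, because $|X|\ge p$. Hence neither does, and $X=J$. Thus $P$ has the same center as $J$, and a suffix of $\str(v)$ is determined by its center.
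\end{proof}

\begin{theorem}\label{thm:tail}
For every integer $j\ge0$, at most $4(n+1)/2^j$ nodes $v$ of a trie with $n$ edges satisfy $\kappa(v)\ge2j+10$.
\end{theorem}
\begin{proof}
Put $R=2^j$. Choose a residue modulo $R$ such that at most $(n+1)/R$ nodes have depth congruent to it, and \emph{mark} these nodes. Call a center \emph{special} if some non-periodic palindrome with this center ends at a marked node.

\emph{There are at most $4(n+1)/R$ special centers.} For each special center, take the shortest such palindrome $P$ and charge the marked node $z$ at which it ends. The palindromes charged to $z$ are distinct non-periodic suffix palindromes of $\str(z)$. Their lengths exceed $R$. Any two lengths also differ by more than $R$, since the difference is a period of the longer palindrome. So at most three of them are shorter than $4R$.

Now suppose $|P|\ge4R$. The ancestor $u$ of $z$ at distance $R$ is marked, so $P|u$ is periodic by the choice of $P$. By Lemma~\ref{lem:break} there is at most one such $P$. Hence $z$ is charged at most four times.

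\emph{At any node $v$, the suffix palindromes with non-special centers meet at most $2j+8$ groups.} Those shorter than $4R$ meet at most $2\log(4R)+1=2j+5$ groups by Lemma~\ref{lem:log}. Suppose there are longer ones, and let $u$ be the marked ancestor of $v$ at distance less than $R$. For each longer one $P$, the string $P|u$ is periodic because the center is not special. By Lemma~\ref{lem:break}, at most one such $P$ is non-periodic. Among the periodic ones, all but the longest are preceded by the same character by Lemma~\ref{lem:period}. This accounts for at most three more groups.

\emph{Counting the nodes.} For each special center $\alpha$, attach a new leaf $t_\alpha$ to the node at which the maximal palindrome of $\alpha$ ends. Let $\trie'$ be the tree formed by the ancestors of the new leaves. It has at most $4(n+1)/R$ leaves, and hence at most that many nodes with two or more children.

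Let $\kappa(v)\ge2j+10$. Then two suffix palindromes of $\str(v)$ have special centers $\alpha,\alpha'$ and are preceded by characters $c\ne c'$. The path from $v$ down to $t_\alpha$ begins either with the new edge to $t_\alpha$ or with the edge labeled $c$. The same holds for $\alpha'$ and $c'$. These first edges differ, so $v$ has at least two children in $\trie'$.
\end{proof}

\begin{corollary}\label{cor:moment}
$\sum_v2^{\kappa(v)/4}=O(n)$. In particular, $\sum_v\kappa(v)^t=O(n)$ for every constant $t\ge1$.
\end{corollary}
\begin{proof}
The nodes with $\kappa(v)<10$ contribute $O(n)$. For each $j\ge0$, those with $\kappa(v)\in\{2j+10,2j+11\}$ contribute $O(n2^{-j/2})$.
\end{proof}

\subsection{Inserting a leaf}\label{sec:insert}

Let $\lps(v)$ be the longest suffix palindrome of $\str(v)$. Note that $\lps(v)=\varepsilon$ only for $v=\Root$. Every node stores $\len(v)=|\lps(v)|$ and the character $\pre(v)$ that precedes $\lps(v)$ in $\str(v)$, if there is one. Every node $v\ne\Root$ also stores:
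\begin{itemize}
\item $\link(v)$, a proper ancestor of $v$ such that $\lps(\link(v))$ is the longest proper suffix palindrome of $\lps(v)$. We write $\sub(v)=\len(\link(v))$.
\item $\col(v)$, the \emph{color} of $v$, which is the character preceding the length-$\sub(v)$ suffix of $\lps(v)$.
\end{itemize}
The insertion procedure below shows that a suitable $\link(v)$ exists. Different nodes may have the same $\lps$, and we never test whether they do.

The links form the \emph{link tree}, rooted at $\Root$. The \emph{chain} of $v$ is the sequence $v,\link(v),\link(\link(v)),\dots$, stopping before $\Root$. The $\lps$ values along the chain are the non-empty suffix palindromes of $\str(v)$, in decreasing order of length. Finally, $v$ stores:
\begin{itemize}
\item a table $D_v$ that maps each color on the chain of $v$ to the first node of that color (other characters are mapped to $\nil$, and $D_\Root$ is empty);
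\item $\same(v)$, the next node on the chain with color $\col(v)$, or $\nil$;
\item $\cnt(v)$, the number of nodes on the chain with color $\col(v)$, where $\cnt(\nil)=0$.
\end{itemize}
The proper suffix palindromes of $\lps(v)$ have lengths $\sub(x)$ for $x$ on the chain of $v$, and the one of length $\sub(x)$ is preceded by $\col(x)$. This gives the next observation, and shows that $D_v$ has at most $\kappa(v)$ entries.

\begin{observation}\label{obs:list}
Let $x=D_v[c]$. In decreasing order, $G(v,c)$ consists of $\len(v)$ if $\pre(v)=c$, followed by the $\cnt(x)$ values $\sub(x),\sub(\same(x)),\sub(\same(\same(x))),\dots$
\end{observation}

We maintain level ancestor structures on $\trie$ and on the link tree. A child $v$ of $u$ with label $c$ is inserted as follows.
\begin{enumerate}
\item Search for $x=D_u[c]$. By Observation~\ref{obs:list}, obtain $m=|G(u,c)|$ and the two largest elements of $G(u,c)$, as far as they exist.
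\item By Observation~\ref{obs:groups}(i), obtain the lengths $\ell>\ell'$ of the two longest suffix palindromes of $\str(v)$. Set $\len(v)=\ell$, and read $\pre(v)$ and $\col(v)$ from $\str(v)$.
\item Let $y$ be the ancestor of $v$ in $\trie$ at depth $\depth(v)-\ell+\ell'$. Set $\link(v)$ to the ancestor of $y$ \emph{in the link tree} at depth $m$.
\item Set $\same(v)=D_{\link(v)}[\col(v)]$ and $\cnt(v)=1+\cnt(\same(v))$. Let $D_v$ be a copy of $D_{\link(v)}$ in which $\col(v)$ is mapped to $v$.
\end{enumerate}

\begin{lemma}\label{lem:insert}
The procedure is correct. Apart from the search in Step~1 and the table operations in Step~4, it takes $O(1)$ worst-case time.
\end{lemma}
\begin{proof}
Only Step~3 needs an argument. Let $Q$ be the suffix palindrome of $\str(v)$ of length $\ell'$. By Observation~\ref{obs:groups}(i), $\str(v)$ has $m+1$ non-empty suffix palindromes, so $Q$ has exactly $m$.

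The string $Q$ is also a prefix of $\lps(v)$, and this prefix ends at the proper ancestor $y$ of $v$. Hence $Q$ is a suffix palindrome of $\str(y)$. It is the $m$th shortest non-empty one, or $\varepsilon$ if $m=0$. Therefore the ancestor $z$ of $y$ at depth $m$ in the link tree satisfies $\lps(z)=Q$. Links lead to ancestors in $\trie$, so $z$ is a proper ancestor of $v$.
\end{proof}

For example, number the nodes of the path $\mathtt{abacaba}$ by depth. Node $6$ has $G(6,\mathtt a)=\{5,1\}$. When node $7$ is inserted we get $m=2$, $\ell=7$, $\ell'=3$ and $y=3$. The chain of node $3$ is $3,1$, so $\link(7)=3$, which represents $\mathtt{aba}$.

\subsection{Running time}

\begin{theorem}\label{thm:main}
For a trie $\trie$ with $n$ edges, $\MPal(\trie)$ can be computed deterministically in $O(n)$ space and
\begin{enumerate}
\item[(a)] $O(n\log\mu)$ time over a general unordered alphabet;
\item[(b)] $O(n\log\log\mu)$ time over a general ordered alphabet;
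\item[(c)] $O(n)$ time over a general ordered alphabet, if $\trie$ is edge-sorted;
\item[(d)] $O(n)$ time if the characters are word-size integers.
\end{enumerate}
In cases (a), (b) and (d) the algorithm is online: the nodes may arrive in any order in which parents precede children.
\end{theorem}
\begin{proof}
Store each $D_v$ as an array, sorted by color except in case (a). Every color in $D_{\link(v)}$ is in $D_v$, so Step~4 is a linear scan taking $O(1+\kappa(v))$ time. By Corollary~\ref{cor:moment}, these scans and arrays need $O(n)$ time and space in total.

For each node $u$, record which entries of $D_u$ were found in Step~1, and whether some child has label $\pre(u)$. Observations~\ref{obs:groups}(ii) and~\ref{obs:list} then list the maximal palindromes ending at $u$ in time $O(1+\kappa(u))$ plus their number. This sums to $O(n)$. It remains to bound the $\deg(u)$ searches in each table $D_u$.

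For (a) and (b), a search takes $O(1+\kappa(u))$ time by scanning, or $O(\log(2+\kappa(u)))$ time by binary search. Consider the internal nodes $u$ with $\kappa(u)\le8\log\deg(u)$. Together with~\eqref{eq:kappa}, this inequality gives $\kappa(u)=O(\log\mu)$. Since the degrees sum to $n$, these nodes cost $O(n\log\mu)$ or $O(n\log\log\mu)$, respectively. Every other internal node has $\deg(u)<2^{\kappa(u)/8}$, and so costs
\[
O\bigl(\deg(u)(1+\kappa(u))\bigr)=O\bigl(2^{\kappa(u)/4}\bigr).
\]
These costs sum to $O(n)$ by Corollary~\ref{cor:moment}.

For (c), perform all searches in $D_u$ at once by merging it with the sorted list of children of $u$. This takes $O(\deg(u)+\kappa(u))$ time.

For (d), build the search structure of~\cite{FredmanWillard} on each $D_u$. This takes $O(n)$ time in total by Corollary~\ref{cor:moment}. As $\kappa(u)=O(\log n)=O(w)$, a search takes $O(1)$ time.
\end{proof}

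\section{Maintaining palindromes in real time}\label{sec:dynamic}

We now allow leaf insertions and deletions in any order. A bound $N\ge2$ on the number of edges present at any time is given in advance, and $\sigma$ and $h$ refer to the current trie. An insertion specifies the parent and a label that no child of that parent has. A deletion specifies the leaf.

All pointers of Section~\ref{sec:insert} lead to ancestors, so deleting a leaf invalidates none of them. The obstacle is that an adversary can repeatedly insert and delete a node with a large table. We therefore avoid copying tables.

\subsection{Tables in constant space}

For $v\ne\Root$, let $\quick(v)$ be the first node on the chain of $v$ whose color differs from $\col(v)$, or $\Root$ if there is none. This is essentially the quick link of~\cite{RS}. If $\link(v)\ne\Root$ and $\link(v)$ has color $\col(v)$, then $\quick(v)=\quick(\link(v))$ and $\same(v)=\link(v)$. Otherwise $\quick(v)=\link(v)$ and $\same(v)=D_{\quick(v)}[\col(v)]$. In both cases,
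\begin{equation}\label{eq:quick}
D_v\text{ is obtained from }D_{\quick(v)}\text{ by mapping }\col(v)\text{ to }v.
\end{equation}
The quick links form the \emph{quick tree}, on which we keep a third level ancestor structure. Call the ancestors of $v$ in this tree its \emph{quick ancestors}. By~\eqref{eq:quick}, every node stored in $D_v$ is one of them.

Apply Lemma~\ref{lem:log} to the lengths $\sub(z)$ of the quick ancestors $z\ne\Root$ of $v$. It shows that the quick tree has height at most $2\log h+1$. Let the \emph{name} of a node be its depth in the quick tree. A name has $O(\log\log N)$ bits. Given $v$ and the name of one of its quick ancestors, we can recover that ancestor in $O(1)$ time.

\begin{lemma}\label{lem:tables}
After $O(N)$ preprocessing time, the tables can be represented with $O(1)$ words per node. Searching a table and performing~\eqref{eq:quick} take $O(\log\min\{\sigma,\log h\})$ worst-case time over a general ordered alphabet, and $O(1)$ worst-case time over the alphabet $[1..N^{O(1)}]$.
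\end{lemma}
\begin{proof}
Let $b=\lceil\sqrt{\log N}\rceil+1$. We list the names of the nodes in $D_v$, sorted by the colors of these nodes. The list is cut into \emph{bottom blocks} of at most $2b$ entries. Each has at least $b$ entries, unless there is only one block. Since $D_v$ has at most $2\log N+1$ entries, there are at most $2b$ bottom blocks. A \emph{top block} has one entry for each of them, consisting of its first name and its address. The \emph{key} of an entry is the color of the node that it names.

Blocks are shared between tables. Each node \emph{owns} its top block and at most two bottom blocks. The address of a bottom block is the name of its owner plus one bit. We keep the invariant that every name used in the blocks of $D_v$, including those in addresses, refers to a quick ancestor of $v$. So keys and addresses can be resolved in $O(1)$ time. A block occupies $O(b\log\log N)=o(\log N)$ bits. Inserting or replacing an entry, or splitting a block, therefore takes $O(1)$ shifts and masks.

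To search for $c$, find the last entry of the top block with key at most $c$, or the first entry if there is none. Then locate $c$ in the corresponding bottom block.

To perform~\eqref{eq:quick}, search for $\col(v)$ in $D_{\quick(v)}$ and copy the two blocks visited. (If the table is empty, start from empty blocks.) Insert the name of $v$ into the copied bottom block, replacing the entry with the same key if there is one. Split this block if it now has $2b+1$ entries. In the copied top block, replace the affected entry by one or two new entries. The new blocks are owned by $v$, so the invariant is preserved.

It remains to locate $c$ among the keys $y_1<\dots<y_t$ of one block. Over a general ordered alphabet we use binary search, and~\eqref{eq:kappa} gives the claimed time.

Over $[1..N^{O(1)}]$, regard characters as binary strings of a fixed length $O(\log N)$. In each block, also store the sequence $\lambda=(\lambda_1,\dots,\lambda_{t-1})$, where $\lambda_i$ is the length of the longest common prefix of $y_i$ and $y_{i+1}$. This takes $o(\log N)$ bits. An update changes $O(1)$ of these values, and each is computed by an exclusive-or and $O(1)$ table lookups.

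The sequence $\lambda$ determines the shape and the branching positions of the compacted binary trie of $y_1,\dots,y_t$. We perform a blind search~\cite{AFK,FG}: descend this trie, testing only the bits of $c$ at the branching positions. The key $y_i$ that we reach has a longest common prefix with $c$ among all the keys. Fetch $y_i$ and compute the length $g$ of this prefix. If $c\ne y_i$, consider the maximal interval of keys around $y_i$ whose $\lambda$-values between neighbors are all at least $g$. All of these keys differ from $c$ at bit $g+1$. So $c$ lies immediately before this interval if $c<y_i$, and immediately after it otherwise. Hence the position of $c$ can be read from a table indexed by $\lambda$, $i$, $g$ and the outcome of the comparison.

For the descent, cut $c$ into $O(1)$ pieces of at most $\lceil\frac12\log N\rceil$ bits. A table indexed by $\lambda$, the current trie node, the number of a piece and its contents advances the descent across that piece. All tables have $N^{1/2+o(1)}$ entries, each computable in polylogarithmic time.
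\end{proof}

\subsection{Maximal palindromes}

\begin{theorem}\label{thm:dynamic}
After $O(N)$ initialization time, a trie that never has more than $N$ edges can be maintained deterministically in $O(N)$ space with the following worst-case bounds.
\begin{itemize}
\item A leaf insertion takes $O(1)$ time over the alphabet $[1..N^{O(1)}]$, and $O(\log\min\{\sigma,\log h\})$ time over a general ordered alphabet.
\item A leaf deletion takes $O(1)$ time.
\item Given a node $u$, the value $\len(u)$ is returned in $O(1)$ time, and the maximal palindromes ending at $u$ are listed with $O(1)$ delay.
\end{itemize}
\end{theorem}
\begin{proof}
Insertions follow Section~\ref{sec:insert}, with Step~4 carried out through $\quick(v)$ as described above. Their cost is given by Lemmas~\ref{lem:la}, \ref{lem:insert} and~\ref{lem:tables}. A leaf of $\trie$ is also a leaf of the link tree and of the quick tree, and no other node uses the blocks that it owns. Hence it can be removed in $O(1)$ time.

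For listing, let $M_v$ be the set of names of the nodes in $D_v$, stored as a bit vector of $O(\log N)$ bits. By~\eqref{eq:quick}, it differs from $M_{\quick(v)}$ in at most two bits, both known from the search for $\col(v)$. Each node $u$ also has a mutable vector $M'_u$, initially equal to $M_u$, and a flag telling whether some child has label $\pre(u)$.

When Step~1 for a new child of $u$ finds a node $x$, we clear the bit of $x$ in $M'_u$ and store the name of $x$ in the child. Deleting the child restores the bit. Siblings have different labels, so they never clear the same bit. The flag is maintained in the same way.

By Observations~\ref{obs:groups}(ii) and~\ref{obs:list}, the maximal palindromes ending at $u$ have the following lengths: $\len(u)$ if the flag is off, and $\sub(x),\sub(\same(x)),\dots$ for each node $x$ named in $M'_u$. Each set bit is found by $O(1)$ table lookups and yields at least one palindrome.
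\end{proof}

\subsection{Distinct palindromes and \texorpdfstring{$\eertree(\trie)$}{eertree(T)}}

The \emph{eertree} of $\trie$ has a vertex for each $P\in\DPal(\trie)$ and an auxiliary vertex $\bot$. It has an edge labeled $c$ from $P$ to $cPc$, and from $\bot$ to $c$, whenever the target is a vertex. Each non-empty $P$ has a suffix link to its longest proper suffix palindrome. We store the edges in a dictionary keyed by source and label.

\begin{theorem}\label{thm:eertree}
The structure of Theorem~\ref{thm:dynamic} can also maintain $\DPal(\trie)$ and $\eertree(\trie)$ with suffix links, using $O(N)$ space and $O(1)$ additional time and dictionary operations per update. An update then takes $O(\log\sigma)$ worst-case time over a general ordered alphabet, and $O(1)$ time with high probability over $[1..N^{O(1)}]$.
\end{theorem}
\begin{proof}
Consider an occurrence of a palindrome $P$ whose end node $v$ has minimum depth. Then $P=\lps(v)$, since otherwise $P$ would also occur as a proper prefix of $\lps(v)$. Thus $\DPal(\trie)$ is the set of all $\lps$ values, as in~\cite{DJP,FNIBT}. Each trie node $v$ points to the vertex $E(v)$ of $\lps(v)$. Each vertex keeps a doubly linked list of the nodes that point to it.

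Suppose $v$ is inserted below $u$ with label $c$, and let $m$ and $x$ be as in Step~1. The eertree parent of $\lps(v)$ is $\bot$ if $m=0$, is $E(u)$ if $\pre(u)=c$, and is $E(\link(x))$ otherwise. Look up its edge labeled $c$. If the edge is absent, create it together with a new vertex whose suffix link is $E(\link(v))$.

When $v$ is deleted, remove it from the list of $E(v)$. If the list becomes empty, then $\lps(v)$ no longer occurs in $\trie$, and neither does any palindrome containing it. So we can delete this vertex and its incoming edge.

For the time bounds, use a balanced search tree at each vertex, or the real-time hash table of~\cite{DM}.
\end{proof}

Dictionary operations cannot be avoided here. Kosolobov et al.~\cite{KRS} reduce an insert-only dictionary to counting the distinct palindromes of a string online.

\section{Lower bounds}\label{sec:lower}

We consider deterministic algorithms that are correct on all tries over a general alphabet, and count only character comparisons. The algorithm may know the shape of the trie in advance. The children of a node are given in arbitrary order.

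\subsection{Maximal palindromes}

\begin{theorem}\label{thm:lower}
Let $16\le s,H\le n$ be integers with $s^{\lfloor H/2\rfloor}\ge n$, and let $\nu=\min\{s,H\}$. Consider tries with at most $n$ edges, height at most $H$, and at most $s$ distinct characters (and thus out-degree at most $s$). In the worst case over these tries, computing $\MPal(\trie)$ requires $\Omega(n\log\log\nu)$ comparisons over a general ordered alphabet, and $\Omega(n\log\nu)$ over a general unordered alphabet.
\end{theorem}

The condition $s^{\lfloor H/2\rfloor}\ge n$ only leaves room for $n$ edges. It holds, for instance, if $s=n$ or $H\ge2\log n$. Thus Theorem~\ref{thm:main}(a) and (b) are tight in terms of each of $\Delta$, $\sigma$ and $h$.

\begin{proof}
Put $k=\lfloor\frac12\log\nu\rfloor\ge2$, $d=2^k$, and $t=\lfloor n/(4d)\rfloor\ge1$. Our characters are real numbers. Choose $\theta_1,\dots,\theta_d\in(0,1)$ such that $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$. We use the characters $1,\dots,k$ and the \emph{pools}
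\[
B_i=\{j+\theta_i\mid j=0,\dots,k\}\qquad(1\le i\le d).
\]
These are $k+(k+1)d\le d^2\le s$ characters, and we add others to get exactly $s$. Define the Zimin words by $Z_0=\varepsilon$ and $Z_j=Z_{j-1}\,j\,Z_{j-1}$. They are palindromes, and $|Z_k|=d-1$.

Fix a trie over these characters with $t$ leaves, height at most $H/2$, and fewer than $2t$ edges. Such a trie is obtained by contracting unary nodes in a subtree of the complete $s$-ary tree. Below each of its leaves, attach a path spelling $Z_k$, and call the end of this path a \emph{hub}. Give each hub $d$ further out-going edges, called \emph{probes}. The result has at most $4dt\le n$ edges, height at most $H/2+d\le H$, and $td\ge n/8$ probes.

An input is \emph{standard} if the $i$th probe of every hub has a label from $B_i$. At a hub, the suffix palindrome $Z_{j-1}$ is preceded by $j$ for each $1\le j\le k$. It is therefore maximal if and only if no probe of that hub has label $j$. This gives the following property.
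\begin{quote}
$(*)$ Suppose the algorithm is run on a standard input. Then no trie in which a probe has a label in $\{1,\dots,k\}$, and all non-probe labels are unchanged, is consistent with all the comparison outcomes.
\end{quote}

\emph{Ordered alphabets.} Suppose two different standard inputs $X$ and $Y$, viewed as vectors of labels, produce the same outcomes. Then so does $(1-\tau)X+\tau Y$ for every $\tau\in[0,1]$. Some probe has labels $j+\theta_i$ in $X$ and $j'+\theta_i$ in $Y$ with $j\ne j'$. Choose $\tau$ so that its label becomes an integer between them. This integer lies in $\{1,\dots,k\}$, and $\tau\in\mathbb Q+\mathbb Q\theta_i$.

For this $\tau$, the labels of the $p$th and $q$th probes of a hub differ by $\theta_p-\theta_q$ plus an element of $\mathbb Q+\mathbb Q\theta_i$. By linear independence, this is non-zero when $p\ne q$. So we have a valid trie, contradicting $(*)$. Hence the $(k+1)^{td}$ standard inputs reach different leaves of the ternary decision tree. Its height is at least $td\log_3(k+1)=\Omega(n\log\log\nu)$.

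\emph{Unordered alphabets.} We use an adversary. Initially only the non-probe labels are fixed. A test between two edges with fixed labels is answered truthfully, and any other test between two edges is answered ``different''. Immediately after a probe takes part in its $k$th test, its label is fixed. The adversary picks a member of its pool that differs from the fixed labels of all edges it has been tested against. This is possible because the pool has $k+1$ members. When the algorithm stops, the remaining probes are fixed one by one by the same rule. This produces a standard input consistent with all answers.

Suppose some probe took part in fewer than $k$ tests. All of them were answered ``different'', and some $j\in\{1,\dots,k\}$ is not the label of any edge it was tested against. Relabeling the probe with $j$ gives a trie consistent with all answers, contradicting $(*)$. Hence there are at least $tdk/2=\Omega(n\log\nu)$ tests.
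\end{proof}

The insertion time of Theorem~\ref{thm:dynamic} over ordered alphabets is optimal as well. A leaf added below a path spelling $Z_k$ can have $k+1$ different values of $\len$. Determining its value thus takes $\Omega(\log k)$ comparisons, and $k$ can be $\Theta(\min\{\sigma,\log h\})$.

\subsection{Distinct palindromes}

Renaming the characters and applying~\cite{MFI} computes $\DPal(\trie)$ in $O(n\log\sigma)$ time over ordered alphabets, and in $O(n\sigma)$ time over unordered ones. Kosolobov et al.~\cite{KRS} proved matching lower bounds for online algorithms on strings. They hold offline too, for the folklore reason that the output reveals the number of distinct characters. We include the argument to complete the answer to the question of~\cite{MFI}.

\begin{theorem}\label{thm:distinct}
Let $2\le s\le n/2$. On paths with $n$ edges and $s$ distinct characters, computing $\DPal(\trie)$ requires $\Omega(n\log s)$ comparisons over a general ordered alphabet, and $\Omega(ns)$ over a general unordered alphabet.
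\end{theorem}
\begin{proof}
Label the first $s$ edges $1,\dots,s$. Treat the other $n-s$ edges as probes with pool $\{1,\dots,s\}$. Every standard input has exactly $s$ palindromes of length one.

If two different standard inputs gave the same comparison outcomes, then so would a convex combination of them with a non-integer label. That input has more than $s$ palindromes of length one, a contradiction. So at least $(n-s)\log_3s$ comparisons are needed.

For equality tests, use the adversary above with $k=s-1$. A probe that takes part in fewer than $k$ tests can be relabeled $s+1$, which changes the output. So at least $(n-s)(s-1)/2$ tests are needed.
\end{proof}

\section{Conclusions and open questions}

We have determined the deterministic complexity of computing palindromes on a trie over general alphabets. Over an ordered alphabet, the maximal palindromes can be found in linear time if the trie is edge-sorted, and in $\Theta(n\log\log\mu)$ time otherwise. The distinct palindromes take $\Theta(n\log\sigma)$ time in either case. Over polynomial integer alphabets, the offline bound of~\cite{MFI} can be met one update at a time: deterministically for maximal palindromes, and with hashing for the eertree.

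Three questions remain. The dynamic structure lists maximal palindromes by their end node. Can it also return the maximal palindrome of a given \emph{center} in constant time? Does the constant worst-case update time extend to arbitrary word-size characters, as the total bound of Theorem~\ref{thm:main}(d) does? Finally, does Theorem~\ref{thm:lower} hold for randomized algorithms with bounded error?

\begin{thebibliography}{99}
\bibitem{AFK} M.~Ajtai, M.~Fredman, and J.~Koml\'os. Hash functions for priority queues. \emph{Information and Control}, 63(3):217--225, 1984.
\bibitem{AH} S.~Alstrup and J.~Holm. Improved algorithms for finding level ancestors in dynamic trees. In \emph{ICALP 2000}, LNCS 1853, pages 73--84.
\bibitem{DM} M.~Dietzfelbinger and F.~Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. In \emph{ICALP 1990}, pages 6--19.
\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1):86--124, 1989.
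\bibitem{DJP} X.~Droubay, J.~Justin, and G.~Pirillo. Episturmian words and some constructions of de Luca and Rauzy. \emph{Theor. Comput. Sci.}, 255:539--553, 2001.
\bibitem{FG} P.~Ferragina and R.~Grossi. The string B-tree: a new data structure for string search in external memory and its applications. \emph{J. ACM}, 46(2):236--280, 1999.
\bibitem{FGKK} G.~Fici, T.~Gagie, J.~K\"arkk\"ainen, and D.~Kempa. A subquadratic algorithm for minimum palindromic factorization. \emph{J. Discrete Algorithms}, 28:41--48, 2014.
\bibitem{FineWilf} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.
\bibitem{FredmanWillard} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.
\bibitem{FNIBT} M.~Funakoshi, Y.~Nakashima, S.~Inenaga, H.~Bannai, and M.~Takeda. Computing maximal palindromes and distinct palindromes in a trie. In \emph{Prague Stringology Conference}, 2019.
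\bibitem{GPR} R.~Groult, \'E.~Prieur, and G.~Richomme. Counting distinct palindromes in a word in linear time. \emph{Inf. Process. Lett.}, 110(20):908--912, 2010.
\bibitem{Itzhaki} M.~Itzhaki. Combinatorics of palindromes. arXiv:2507.13671, 2025.
\bibitem{KRS} D.~Kosolobov, M.~Rubinchik, and A.~M. Shur. Finding distinct subpalindromes online. In \emph{Prague Stringology Conference}, 2013. arXiv:1305.2540.
\bibitem{Manacher} G.~Manacher. A new linear-time ``on-line'' algorithm for finding the smallest initial palindrome of a string. \emph{J. ACM}, 22(3):346--351, 1975.
\bibitem{Matsubara} W.~Matsubara, S.~Inenaga, A.~Ishino, A.~Shinohara, T.~Nakamura, and K.~Hashimoto. Efficient algorithms to compute compressed longest common substrings and compressed palindromes. \emph{Theor. Comput. Sci.}, 410:900--913, 2009.
\bibitem{MFI} T.~Mieno, M.~Funakoshi, and S.~Inenaga. Computing palindromes on a trie in linear time. In \emph{ISAAC 2022}, LIPIcs 248, pages 15:1--15:15. arXiv:2211.03995.
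\bibitem{NI} S.~Nagashita and T.~I. PalFM-index: FM-index for palindrome pattern matching. In \emph{CPM 2023}. arXiv:2206.12600.
\bibitem{Overmars} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.
\bibitem{RS} M.~Rubinchik and A.~M. Shur. EERTREE: An efficient data structure for processing palindromes in strings. \emph{Eur. J. Comb.}, 68:249--265, 2018.
\bibitem{Shibata} H.~Shibata, M.~Funakoshi, T.~Mieno, M.~Ishihata, Y.~Nakashima, S.~Inenaga, H.~Bannai, and M.~Takeda. Online computation of palindromes and suffix trees on tries. arXiv:2601.16485, 2026.
\end{thebibliography}

\end{document}
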